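\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Approximate and partial solutions of Naji's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naji characterized circle graphs by the solvability of a linear system over $GF(2)$. We prove that this characterization is stable. If an assignment satisfies the two-vertex equations of an $n$-vertex graph, and each vertex occurs in at most $\delta n^{2}$ violated equations, then $O(\delta^{1/2}\log^{3}(2/\delta))n^{2}$ changes of adjacency produce a circle graph. The exponent $1/2$ is best possible. For permutation graphs we obtain the optimal bound in terms of the total number of violations, with no logarithm. We also characterize partitioned probe circle graphs by a subsystem of Naji's equations. This generalizes both Naji's theorem and the Geelen--Gerards characterization of graphic matroids.

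\bigskip

Mathematics Subject Classification. 05C50, 05C62
\end{abstract}

\section{Introduction}

A \emph{circle graph} is the intersection graph of finitely many chords of a circle. Our subject is the following linear system.

\begin{definition}
The \emph{Naji equations} of a simple graph $G$ have an unknown $\beta(v,w)\in GF(2)$ for each ordered pair of distinct vertices. They are of three types.

(a) $\beta(v,w)+\beta(w,v)=1$ whenever $vw$ is an edge.

(b) $\beta(x,v)=\beta(x,w)$ whenever $vw$ is an edge and $x$ is a third vertex, adjacent to neither $v$ nor $w$.

(c) $\beta(x,v)+\beta(x,w)+\beta(v,w)+\beta(w,v)=1$ whenever $v$ and $w$ are distinct, nonadjacent neighbors of $x$.
\end{definition}

Naji \cite{N} proved that $G$ is a circle graph if and only if these equations have a solution. Other proofs were given by Gasse \cite{G}, Traldi \cite{T}, and Geelen and Lee \cite{GL}. Traldi also showed that a prime circle graph has essentially one solution, and derived a similar system for permutation graphs. Geelen and Gerards \cite{GG} found an analogous characterization of graphic matroids.

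These results require every equation to hold. We ask what can be said when some fail. Let $d(G)$ be the least number of pairs of vertices whose adjacency must be changed to turn $G$ into a circle graph. The equations of type (a) merely say that $\beta$ orients each edge, and we call any function that satisfies them an \emph{assignment}.

\begin{theorem}
\label{main}There is an absolute constant $C$ with the following property. Let $G$ have $n$ vertices, and let $1\leq s\leq n$. If $G$ has an assignment under which each vertex occurs in at most $s^{2}$ violated equations, then
\[
d(G)\leq Csn\log^{3}(2n/s).
\]
\end{theorem}

Apart from the logarithmic factor this is best possible: for all $6\leq s\leq n$ there are examples with $d(G)\geq sn/144$ (Section 4). The only earlier polynomial estimate we know of is indirect. Gishboliner and Shapira \cite{GS} proved a polynomial removal lemma for every semi-algebraic class of graphs. Combined with Naji's theorem, it gives $d(G)=O((s/n)^{c}n^{2})$ for some unspecified $c>0$.

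Our second theorem says where the changes can be made.

\begin{theorem}
\label{probe}For $S\subseteq V(G)$ the following are equivalent.

(i) The Naji equations that involve at most one vertex of $S$ have a solution.

(ii) $G$ can be made a circle graph by changing adjacencies inside $S$ only.
\end{theorem}

The case $S=\varnothing$ is Naji's theorem, and the case in which $G-S$ has no edge is the theorem of Geelen and Gerards (Section 7). In Section 8 we prove an optimal stability theorem for permutation graphs.

The main difficulty is that even an exact solution need not come from a chord diagram. The proofs in \cite{T} and \cite{GL} handle such solutions with splits, but one wrong adjacency can destroy a split. We instead correct the solution by local operations, one vertex at a time, in such a way that a connected diagram never has to be rearranged once it is built. The operations are modeled on quicksort for tournaments, as analyzed by Ailon, Charikar and Newman \cite{ACN}. The method of inserting a chord by studying a minimal cover of the circle by arcs (Lemmas \ref{helly} and \ref{insert}) is adapted from Geelen and Lee \cite{GL}, whose claw and $K_{4}$ obstructions are instances of the defects defined below.

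\section{Naji solutions and their defects}

In this section and the next, $\beta$ is a \emph{Naji solution} of $G$, i.e., it satisfies all the equations. We write $v\sim w$ for adjacency and $W+x$ for $W\cup\{x\}$. We call $W$ connected if $G[W]$ is connected.

Give each vertex $v$ two \emph{ends} $v^{0},v^{1}$. For $x\neq v$ put $\beta(x,v^{i})=\beta(x,v)+i$ if $x\sim v$, and $\beta(x,v^{i})=\beta(x,v)$ otherwise. The function $\beta(x,-)$ is the \emph{row} of $x$. We say that $x$ \emph{separates} two ends, or two of its non-neighbors, if its row takes different values on them. If $f$ is an end of a vertex outside $W$, its \emph{type} on $W$ is $(\beta(w,f))_{w\in W}$.

A \emph{diagram} on $W$ places the ends of the vertices of $W$ at distinct points of a circle; only their cyclic order matters. \emph{Side} $0$ of $w$ is the open arc running clockwise from $w^{1}$ to $w^{0}$, and side $1$ is the other open arc. The arcs between consecutive ends are \emph{gaps}, and the type of a gap lists the sides that contain it. The diagram \emph{realizes} $W$ if $v^{i}$ lies on side $\beta(x,v^{i})$ of $x$ for all distinct $x,v\in W$ and both $i$. Its intersection graph is then $G[W]$.

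We use two elementary facts from \cite[Section 2]{T}. First, every diagram defines in this way a Naji solution of its intersection graph. Second, we may \emph{reorient} a vertex, exchanging the names of its ends and adding $1$ to its row, and the result is again a Naji solution.

\begin{lemma}
\label{basic}Let $W$ be a set of non-neighbors of $z$, with $z\notin W$.

(i) If $W$ is connected then the row of $z$ is constant on $W$.

(ii) If the row of $z$ is constant on $W$ and $x\sim z$, then some end of $x$ has the same type on $W$ as the ends of $z$.
\end{lemma}

\begin{proof}
Part (i) follows from (b). For (ii), let $i$ be the common value of $\beta(x,z)+\beta(z,w)$ for $w\in W$. If $w\sim x$ then (a) and (c) give $\beta(w,x)+i=\beta(w,z)$. If $w\not\sim x$ then (b) gives $\beta(w,x)=\beta(w,z)$. So $x^{i}$ has the required type.
\end{proof}

A \emph{frame} is a pair of nonadjacent vertices or a triangle. Every frame is realized by exactly one diagram: the four diagrams of a nonadjacent pair give its four solutions, and the eight diagrams of a triangle give its eight solutions.

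\begin{definition}
If $X$ is a frame and $z\notin X$, then $(X,z)$ is a \emph{defect} if the type of $z^{0}$ on $X$ is not the type of a gap in the diagram of $X$.
\end{definition}

For a pair $X=\{a,b\}$ this means that $\beta(a,z)\neq\beta(a,b)$ and $\beta(b,z)\neq\beta(b,a)$. For a triangle it means that
\begin{equation}
\beta(t,z)+\beta(u,z)=\beta(t,w)+\beta(u,w)+1\quad\text{whenever }X=\{t,u,w\}.\label{tri}
\end{equation}
Indeed, any two of these three equations imply the third, so exactly two of the eight types satisfy them. None of the six gaps does, since a gap next to an end of $w$ violates the displayed equation.

\begin{lemma}
\label{defect}(i) If $(X,z)$ is a defect, then either $z$ has no neighbor in $X$ or $X+z$ is a clique of size four. In the latter case any three vertices of the clique form a defect with the fourth. The definition of a defect is unchanged if $z^{0}$ is replaced by $z^{1}$.

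(ii) Let $X$ be a triangle, let $x,z\notin X$ be adjacent, and let $z$ have at most one neighbor in $X$. Then $(X,x)$ is a defect if and only if $(X,z)$ is.

(iii) Let $\{a,b,y\}$ and $\{a,b,k\}$ be distinct triangles with $y\not\sim k$, and let $z$ be a fifth vertex with $\beta(y,z)+\beta(k,z)=\beta(y,k)+\beta(k,y)+1$. Then $(\{a,b,y\},z)$ is a defect if and only if $(\{a,b,k\},z)$ is.
\end{lemma}

\begin{proof}
(i) If $X$ is a pair, then (b) prevents $z$ from having exactly one neighbor in $X$, and (a) and (c) prevent it from having two. Suppose $X=\{t,u,w\}$, with $z\sim t$ and $z\not\sim u$. If $z\not\sim w$, add the equations on $\{t,u,z\}$, $\{t,w,z\}$ and $\{u,w,z\}$. Using (a), we get $\beta(u,z)+\beta(w,z)=\beta(u,t)+\beta(w,t)$. If $z\sim w$, add the equations on $\{t,u,z\}$ and $\{w,u,z\}$ to get $\beta(t,z)+\beta(w,z)=\beta(t,u)+\beta(w,u)$. Both conclusions contradict (\ref{tri}).

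In a clique, (\ref{tri}) says that the four values from $\{t,u\}$ to $\{w,z\}$ sum to $1$. By (a) this is symmetric in the two pairs. Finally, the ends of $z$ have equal types, or else $X$ is a triangle and they have complementary types. So if the type of $z^{0}$ is not that of a gap, neither is the type of $z^{1}$. The converse follows by reorienting $z$.

(ii) By Lemma \ref{basic}, an end of $x$ agrees in type with the ends of $z$ on the non-neighbors of $z$ in $X$. It therefore agrees with some end of $z$ on all of $X$.

(iii) Put $\epsilon=\beta(y,k)+\beta(k,y)+1$. By (c), $\beta(a,y)+\beta(a,k)=\beta(b,y)+\beta(b,k)=\epsilon$. Replacing $y$ by $k$ leaves (\ref{tri}) unchanged when $w=y$, and adds $\epsilon$ to both sides when $w=a$.
\end{proof}

\begin{lemma}
\label{helly}Suppose $G$ is connected, $D$ realizes $W$, and $z\notin W$. If there is no defect $(X,z)$ with $X\subseteq W$, then each end of $z$ has the type of a gap of $D$.
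\end{lemma}

\begin{proof}
After reorienting we may assume that the end is $z^{0}$ and that its type is zero. If no gap has this type, the closures of the sides numbered $1$ cover the circle. Let $F\subseteq W$ index a minimal subcover. If $|F|=2$ then $F$ is a nonadjacent pair. Otherwise each arc overlaps the previous and the next one in clockwise order and meets no other, so $F$ induces a cycle $c_{1}\ldots c_{r}$. As $(F,z)$ is not a defect, $F$ must be such a cycle with $r\geq4$. We have $\beta(c_{i},c_{i+1})=1$, and all other values $\beta(c_{i},c_{j})$ are $0$.

Call $u\notin F$ \emph{enclosed} if one of its ends has type zero on $F$. We claim that an enclosed $u$ has no neighbor in $F$. Reorient $u$ so that this end is $u^{0}$. If $u$ is adjacent to all of $F$, then (c) fails on $\{u,c_{1},c_{3}\}$. If $u$ is adjacent to some but not all of $F$, take a maximal run $c_{i+1},\ldots,c_{j-1}$ of non-neighbors. The equations on $\{u,c_{i},c_{i+1}\}$ and $\{u,c_{j},c_{j-1}\}$ give $\beta(u,c_{i+1})=0$ and $\beta(u,c_{j-1})=1$, contrary to Lemma \ref{basic}. This proves the claim.

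By Lemma \ref{basic}, every neighbor of an enclosed vertex is enclosed. Since $z$ is enclosed, no path joins $z$ to $F$, a contradiction.
\end{proof}

\begin{lemma}
\label{insert}Suppose $D$ realizes a connected set $W$. Then distinct gaps of $D$ have distinct types, and no other diagram realizes $W$. If $z\notin W$ has a neighbor in $W$ and there is no defect $(X,z)$ with $X\subseteq W$, then $W+z$ is realized. In particular, every connected set that contains no defect is realized.
\end{lemma}

\begin{proof}
If two gaps had the same type, no chord would join the two arcs between them, and $W$ would be disconnected. Uniqueness follows by adding the chords in an order that keeps the set connected: the two ends of each new chord must lie in two different, prescribed gaps.

Apply Lemma \ref{helly} to $G[W+z]$, and put the ends of $z$ in the gaps of their types. The new diagram has intersection graph $G[W+z]$, and its Naji solution agrees with $\beta$ outside the row of $z$. But the other rows determine that row. Use (a) for the neighbors of $z$, (c) for vertices at distance two, and then (b) for more distant vertices.
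\end{proof}

\section{Removing defects}

From now on $K$ denotes a clique with one or two vertices. We call $K$ \emph{clean} if there is no defect of the form $(K+y,z)$.

\begin{definition}
The operation $\Phi_{K}$ adds $1$ to $\beta(y,z)$ for every defect $(K+y,z)$, simultaneously.
\end{definition}

The operation is \emph{local}: if $K\subseteq W$, the new values on $W$ depend only on $G[W]$ and the old values on $W$. No value involving a vertex of $K$ changes. Geometrically, suppose that $K+y$ is a frame and $J$ is a gap of the diagram of $K$ that contains no end of $y$. Then $\Phi_{K}$ assigns every end that has the type of $J$ on $K$ to the side of $y$ containing $J$, and these are the only changes it makes. In particular $K$ is clean afterward.

\begin{proposition}
\label{preserve}The operation $\Phi_{K}$ takes Naji solutions to Naji solutions.
\end{proposition}

\begin{proof}
Let $e(y,z)$ be the amount added to $\beta(y,z)$. We check that $e$ satisfies the homogeneous versions of the equations.

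Suppose $K=\{a\}$. By Lemma \ref{defect}, $e(y,z)=1$ means that $a,y,z$ are pairwise nonadjacent and that each of $a,y$ separates the other two. So $e$ vanishes on edges, which gives (a).

For (b), let $e(y,z)=1$, $z^{\prime}\sim z$ and $z^{\prime}\not\sim y$. Then $\beta(y,z^{\prime})=\beta(y,z)\neq\beta(y,a)$, so $z^{\prime}\not\sim a$. Hence $\beta(a,z^{\prime})=\beta(a,z)$ and $e(y,z^{\prime})=1$.

For (c), let $e(y,z)=1$ and let $x$ be adjacent to $y$ and $z$. As $a$ separates $y$ and $z$, we have $x\sim a$. The sum of the three equations centered at $x$ says that an odd number of $a,y,z$ separate the other two. So $z$ does, and $e(z,y)=1$.

Now suppose $K=\{a,b\}$, and let $N$ be the set of common neighbors of $a$ and $b$. Lemma \ref{defect}(i) gives (a), and shows that $e$ vanishes on edges not contained in $N$. Parts (i) and (ii) of that lemma give (b). For (c), let $y,z$ be nonadjacent neighbors of $x$, and consider $e(x,y)+e(x,z)+e(y,z)+e(z,y)$.

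If $e(y,z)=1$ then Lemma \ref{defect} shows that $(K+y,x)$ is a defect, and hence that $x\in N$. The same holds with $y$ and $z$ exchanged. So all four terms vanish unless $N$ contains $x$ and one of $y,z$, say $y$. If $z\notin N$ then $e(x,z)=e(z,y)=0$, and part (ii) gives $e(y,z)=e(y,x)=e(x,y)$. If $z\in N$ then $e(y,z)=e(z,y)=0$ by part (i). Part (iii) applies to the triangles $K+y$, $K+z$ and the vertex $x$, and gives $e(y,x)=e(z,x)$. Thus $e(x,y)=e(x,z)$.
\end{proof}

\begin{lemma}
\label{single}If $\{k\}$ is clean, then it is still clean after any operation $\Phi_{\{v\}}$.
\end{lemma}

\begin{proof}
We may assume $v\neq k$. The row of $k$ does not change. Suppose $k$ separates non-neighbors $y$ and $z$, so that $y\not\sim z$ and $\beta(y,k)=\beta(y,z)$. We must show that these two values remain equal.

Neither changes unless $\{v,y\}$ is a frame and both differ from $\beta(y,v)$. In that case (b) shows that $v$ is adjacent to neither $k$ nor $z$. As $(\{k,y\},v)$ is not a defect, $\beta(k,v)=\beta(k,y)\neq\beta(k,z)$. As $(\{k,v\},z)$ is not a defect, $\beta(v,z)=\beta(v,k)$. So $k$ and $z$ have the same type on $\{v,y\}$, and both values change or neither does.
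\end{proof}

Let $v_{1},v_{2},\ldots$ be distinct vertices, and put $P_{i}=\{v_{1},\ldots,v_{i}\}$. To \emph{sweep} this list, we apply at stage $i$ first $\Phi_{\{v_{i}\}}$, and then $\Phi_{\{v_{j},v_{i}\}}$ for each $j<i$ with $v_{j}\sim v_{i}$, in order of increasing $j$. Let $\beta_{i}$ be the solution after stage $i$, with $\beta_{0}=\beta$.

\begin{proposition}
\label{sweep}If $G$ is connected, then every clique used in a sweep stays clean from its use onward. No operation of stage $i$ or later changes the row of $v_{i}$.
\end{proposition}

\begin{proof}
We begin with a fact about an arbitrary Naji solution.

Claim. Let $X=\{a,b,y\}$ be a triangle, and let $k$ separate its non-neighbors $y$ and $z$. Suppose there is no defect $(X^{\prime},z)$ with $k\in X^{\prime}\subseteq X+k$. Then $(X,z)$ is a defect if and only if $(X,k)$ is.

To see this, note that $k,z\notin X$, as neither is adjacent to $y$. Every $w\in X$ with $w\not\sim k$ has $\beta(k,w)=\beta(k,y)\neq\beta(k,z)$, so the hypothesis gives $\beta(w,z)=\beta(w,k)$. If $k$ has at most one neighbor in $X$, some end of $k$ therefore has the type of $z^{0}$ on $X$. If $k$ is adjacent to both $a$ and $b$, then neither $(X,k)$ nor $(X,z)$ is a defect, by parts (i) and (iii) of Lemma \ref{defect}. This proves the claim.

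Consider an operation $\Phi_{K}$ of stage $i$, and assume inductively that all cliques used earlier are clean. Each frame in $P_{i}$ is obtained by adding one vertex to a clique in $P_{i-1}$. So no defect has its frame in $P_{i}$, and the rows of $P_{i}$ do not change.

Suppose that the operation creates a defect $(K^{\prime}+y,z)$, where $K^{\prime}$ was used earlier. Then the row of $y$ changes, so $y\notin P_{i}$ and $K+y$ is a frame. Lemma \ref{single} leaves three cases.

Case 1. $K=\{k\}$ and $K^{\prime}=\{a,b\}$. Values on edges do not change, so $\beta(y,z)$ must change. Hence $k$ separates its non-neighbors $y$ and $z$. By the claim, applied after the operation, $(K^{\prime}+y,k)$ is then a defect. None of the values involved has changed, so it was a defect before. This is impossible.

Case 2. $K=\{a,b\}$ and $K^{\prime}=\{k\}$. Again $k$ separates its non-neighbors $y$ and $z$. The claim, applied before the operation, shows that both or neither of $\beta(y,k)$ and $\beta(y,z)$ change. They were equal, so no defect is created.

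Case 3. $|K|=|K^{\prime}|=2$. Put $W=K\cup K^{\prime}$; then $y$ is adjacent to all of $W$. A defect inside $W+y$ would have $y$ in its frame, and Lemma \ref{defect}(i) would then give a defect with its frame in $W$. So there is none. Thus $W+y$ is realized by a diagram $D$, and the values on $W+y$ do not change. It follows that $\beta(y,z)$ changes, and that $z\notin W$.

By Lemma \ref{helly}, some gap $J$ of $D$ has the same type on $W$ as $z^{0}$. Since $(K+y,z)$ was a defect, the old value of $\beta(y,z)$ is not the side of $y$ containing $J$. The new value therefore is. So $z^{0}$ now has the type of $J$ on $W+y$, and $(K^{\prime}+y,z)$ is not a defect.
\end{proof}

An operation whose clique lies outside a component of $G$ changes no value within that component, by Lemma \ref{basic}(i). So Proposition \ref{sweep} may be applied to each component separately. Together with Lemma \ref{insert} it gives the following.

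\begin{corollary}
\label{online}Let $G$ be any graph with a Naji solution, and sweep a list of $m$ vertices.

(i) Under $\beta_{m}$, each component $Q$ of $G[P_{m}]$ is realized by a unique diagram $D_{Q}$. If $x,y\notin P_{m}$ both have neighbors in $Q$, then $Q+x$ and $Q+x+y$ are realized too.

(ii) If $l<m$, $v\in P_{l+1}$ and $w\neq v$ lies in the same component of $G$ as $v$, then $\beta_{m}(v,w)=\beta_{l}(v,w)$.
\end{corollary}

Sweeping all the vertices gives Naji's theorem. We need one more property of the sweep.

\begin{lemma}
\label{monotone}Let $g,g^{\prime}$ be the ends that bound a gap of $D_{Q}$, where $Q$ is a component of $G[P_{m}]$. If $y\notin P_{m}$ separates $g$ and $g^{\prime}$ under $\beta_{m}$, then it does so under every $\beta_{l}$ with $l\leq m$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, $y$ has a neighbor in $Q$, so we may assume that $G$ is connected. Let $g$ and $g^{\prime}$ be ends of $a$ and $a^{\prime}$. No other vertex of $P_{m}$ separates them under $\beta_{m}$. By Proposition \ref{sweep}, no such vertex separates them at any time when it is used in an operation.

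Suppose an operation $\Phi_{K}$ changes one of $\beta(y,g)$, $\beta(y,g^{\prime})$, say the first. Then $a\notin K$, and $g$ has the type of a gap $J$ of the diagram of $K$ that contains no end of $y$. If $a^{\prime}\notin K$ then $g^{\prime}$ has the same type. If $a^{\prime}\in K$ then $g^{\prime}$ is an endpoint of $J$. Either way, after the operation both ends are assigned to the side of $y$ containing $J$. Thus no operation can make $y$ begin to separate them.
\end{proof}

\section{Examples}

The wheel $W_{5}$ has six vertices and is not a circle graph \cite[Section 5]{T}. Let $6\leq s\leq n$ and $r=\lfloor s/6\rfloor$. Take $\lfloor n/(6r)\rfloor$ disjoint copies of $W_{5}$. Replace each vertex by a clique of size $r$, and each edge by a complete bipartite graph. Add isolated vertices to reach order $n$, and call the result $G$.

Order the vertices so that each clique and each copy of the wheel is consecutive. Put $\beta(v,w)=1$ exactly when $v$ precedes $w$. A violated equation must involve three different cliques of one copy, so each vertex occurs in at most $10r^{2}\leq s^{2}$ violated equations.

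Each copy has $r^{6}$ transversals that induce $W_{5}$, and a pair of vertices lies in at most $r^{4}$ of them. So each copy needs at least $r^{2}$ changes, and
\[
d(G)\geq r^{2}\lfloor n/(6r)\rfloor\geq rn/12\geq sn/144.
\]

\section{Step 1 of the proof: building a diagram}

In this section and the next, $G$ and $\beta$ satisfy the hypotheses of Theorem \ref{main}. Put $M=\lfloor n/(4s)\rfloor$. We may assume $M\geq4$, since otherwise $d(G)\leq n^{2}/2\leq8sn$.

A \emph{bad triple} is the vertex set of a violated equation. Let $c(x,y)$ be the number of bad triples containing $x$ and $y$, and call the pair \emph{heavy} if $c(x,y)>s$. Since $\sum_{y}c(x,y)\leq2s^{2}$, each vertex lies in at most $2s$ heavy pairs. A \emph{conflict} is a heavy pair or a bad triple.

Fix an ordering $u_{1},\ldots,u_{n}$ of $V(G)$, and put $U_{m}=\{u_{1},\ldots,u_{m}\}$. We consider times $0\leq m\leq M$. A vertex $x$, which may belong to $U_{m}$, is \emph{free} at time $m$ if no conflict inside $U_{m}+x$ contains $x$. Call $u_{i}$ a \emph{pivot} if it is free at time $i$, and now let $P_{m}$ be the set of pivots in $U_{m}$. Then $P_{m}$ contains no conflict, and neither does $P_{m}+x$ if $x$ is free at time $m$.

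On any set that contains $P_{m}$ and contains no conflict, $\beta$ is a Naji solution. Let $\beta_{m}$ be the result of sweeping $P_{m}$ there, in the given order. By locality the values of $\beta_{m}$ do not depend on which such set is used.

If $x\notin U_{m}$ has a neighbor in $P_{m}$, the first such neighbor is its \emph{anchor}. The component of $G[P_{m}]$ containing the anchor is the \emph{home} of $x$ at time $m$. We call $x$ \emph{active} at time $m$ if $x\notin U_{m}$, $x$ is free, and its anchor (if it has one) is free. Every vertex is active at time $0$, and activity is never regained once lost. Let $\tau(x)\leq M$ be the last time at which $x$ is active.

Place the diagrams of the components of $G[P_{M}]$ in disjoint arcs of a circle, and call the result the \emph{scaffold}. By Corollary \ref{online}, it contains $D_{Q}$ for every component $Q$ of every $G[P_{m}]$. We now draw a new chord for each vertex $x$ of $G$, including the pivots.

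\begin{itemize}
\item If $x$ has a home $Q$ at time $\tau(x)$, each end of $x$ has the type of a gap of $D_{Q}$ under $\beta_{\tau(x)}$. Put that end immediately after the scaffold end at which the gap begins, in the clockwise direction. Ends that follow the same scaffold end are arranged by increasing $\tau$, with ties broken arbitrarily.

\item If $x$ has no home at time $\tau(x)$, give it a short chord that crosses nothing.
\end{itemize}

Let $G^{\prime}$ be the intersection graph of the new chords. It is a circle graph on $V(G)$.

\begin{lemma}
\label{errors}Suppose $G$ and $G^{\prime}$ differ on the pair $xy$, and $m=\tau(x)\leq\tau(y)$. Then one of the following holds at time $m$.

(E1) Some conflict inside $U_{m}+x+y$ contains both $x$ and $y$.

(E2) $x\sim y$, and $x$ and $y$ do not have a common home.

(E3) $x$ has a home $Q$, $y$ has a neighbor in $Q$, and under $\beta_{m}$ an end of $y$ has the same type on $Q$ as an end of $x$.
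\end{lemma}

\begin{proof}
Assume that all three fail. Let $Q$ be the home of $x$ at time $m$, and let $R$ be the home of $y$ at time $\tau(y)$. If one of them does not exist, then the two chords do not cross, and $x\not\sim y$ because (E2) fails.

If $Q\not\subseteq R$ then again $x\not\sim y$. The connected sets $Q$ and $R$ are disjoint and no edge joins them, so all scaffold ends of $R$ lie in one gap of $D_{Q}$. Hence the two chords do not cross.

Suppose $Q\subseteq R$. Apply Corollary \ref{online}(ii) to $G[P_{\tau(y)}+y]$. It shows that the ends of $y$ were placed in the gaps of $D_{Q}$ given by their types under $\beta_{m}$.

If $y$ has no neighbor in $Q$, then $x\not\sim y$ and both ends of $y$ lie in one gap of $D_{Q}$. Also $R\neq Q$, so $\tau(y)>m$. An end of $x$ in that gap therefore precedes both ends of $y$, and the chords do not cross.

If $y$ has a neighbor in $Q$, note that $P_{m}+x+y$ contains no conflict, because (E1) fails. So $Q+x+y$ is realized under $\beta_{m}$. As (E3) fails, the four ends of $x$ and $y$ lie in four different gaps of $D_{Q}$. We placed them in the same four gaps, so their chords cross if and only if $x\sim y$.
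\end{proof}

\section{Step 2 of the proof: counting errors}

Now choose the ordering uniformly at random. Let $Z_{m}$ be the number of ordered pairs $(x,y)$ of distinct vertices, both active at time $m$, for which (E1) fails but (E2) or (E3) holds at that time. All implied constants are absolute, and logarithms are natural.

\begin{lemma}
\label{count}For $0\leq m\leq M$ we have $\mathbb{E}Z_{m}=O(n^{2}\log M/(m+1))$.
\end{lemma}

\begin{proof}
We may assume $m\geq4$.

Claim 1. The pairs satisfying (E2) contribute at most $12n^{2}/(m+1)$ to $\mathbb{E}Z_{m}$.

It is enough to show that $(x,y)=(u_{m+1},u_{m+2})$ is such a pair with probability at most $12/(m+1)$. Condition on the set $U_{m+2}$, and let $B$ consist of its vertices that lie in no conflict inside $U_{m+2}$. Fix a rooted breadth-first spanning forest of $G[B]$, depending only on $B$.

Suppose $x$ and $y$ are active and (E1) fails. Then $x,y\in B$, and $B-\{x,y\}$ is the set of vertices of $U_{m}$ that are free at time $m$. All of these are pivots. Since the anchor of an active vertex is free, the anchor of $x$ is its first neighbor in $B-\{x,y\}$, and it exists exactly when such a neighbor does. The same holds for $y$.

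Say that an edge $xy$ of $G[B]$ \emph{fails at} $x$ if $x$ has no neighbor in $B-\{x,y\}$, or if its first such neighbor is a descendant of $x$ or $y$. If the edge fails at neither vertex, both anchors are joined to the same root by paths in $B-\{x,y\}$. Then (E2) does not hold.

Let $x$ have degree $q$ in $G[B]$ and have $h(x)$ children. Given the last two entries $x,y$, the first other neighbor of $x$ is uniform among the $q-1$ candidates. Adjacent vertices differ in depth by at most one. So a neighbor of $x$ that is a descendant of $x$ is a child of $x$, and each neighbor of $x$ has at most two proper ancestors adjacent to $x$. For $q\geq2$, the probabilities of failure at $x$, summed over the neighbors $y$, are therefore at most
\[
\frac{qh(x)+2q}{q-1}\leq2h(x)+4.
\]
The bound $2h(x)+4$ also holds for $q\leq1$. Its sum over $x$ is at most $6(m+2)$. Allowing for failure at either vertex, and dividing by the $(m+2)(m+1)$ choices of $(x,y)$, proves Claim 1.

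Claim 2. Put $r=6n\log M/m$. With probability at least $1-4/M$, the following holds for every component $Q$ of $G[P_{m}]$ and every gap of $D_{Q}$: fewer than $r$ active vertices have both a neighbor in $Q$ and an end with the type of that gap.

We may assume $r\leq n$. Fix positions $i,j\leq m$, possibly equal, and specify an end $g$ of $u_{i}$ and an end $g^{\prime}$ of $u_{j}$. Condition on $u_{i}$ and $u_{j}$, and reveal the other entries in order.

For $l\leq m$ define a set $Y_{l}$ as follows. It is empty if $P_{l}+u_{i}+u_{j}$ contains a conflict. Otherwise it consists of the vertices $y\notin U_{l}+u_{i}+u_{j}$ that lie in no conflict inside $U_{l}+u_{i}+u_{j}+y$ and separate $g$ and $g^{\prime}$ under $\beta_{l}$. This set is known once the first $l$ entries have been revealed.

Suppose that $g$ and $g^{\prime}$ turn out to bound a gap of $D_{Q}$ for which the claim fails. Each of the vertices $y$ in question has exactly one end in that gap in the diagram of $Q+y$. So it separates $g$ and $g^{\prime}$ under $\beta_{m}$. Lemma \ref{monotone}, applied to $G[P_{m}+y]$, shows that $y\in Y_{l}$ for every $l\leq m$. Thus $|Y_{l}|\geq r$ throughout.

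Moreover $u_{l+1}\notin Y_{l}$ for every $l<m$. Otherwise $u_{l+1}$ would be a pivot separating $g$ and $g^{\prime}$ under $\beta_{l}$. It would belong to $Q$ by Lemma \ref{basic}, and by Corollary \ref{online}(ii) its chord would separate two consecutive ends of $D_{Q}$.

So on at least $m-2$ occasions the next entry avoids a known set of at least $r$ available vertices. This has probability at most $(1-r/n)^{m-2}\leq M^{-3}$. There are at most $4m^{2}$ choices of positions and ends, and Claim 2 follows.

By Claim 2, the pairs satisfying (E3) contribute at most $2rn+4n^{2}/M$ to $\mathbb{E}Z_{m}$. Together with Claim 1 this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We bound the expected number of pairs on which $G$ and $G^{\prime}$ differ. The expected number of pairs that satisfy (E1) at some time is at most
\[
2sn+\frac{M}{n}\sum_{x\neq y}c(x,y)\leq3sn.
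\]
By Lemma \ref{errors}, every other error is a pair $(x,y)$ counted by $Z_{m}$ for $m=\tau(x)$. It remains to show that an active vertex is unlikely to become inactive at any one step.

For a vertex $w$, let $X_{w}$ be the sum of $c(w,a)/s$ over all $a\in U_{M}-\{w\}$ with $c(w,a)\leq s$. The terms lie in $[0,1]$, and $\mathbb{E}X_{w}\leq2sM/n\leq1/2$. The expectation of a continuous convex function of a sample sum is no larger without replacement than with replacement \cite[Theorem 4]{H}. Hence
\[
\mathbb{E}\exp(X_{w})\leq\exp((e-1)/2)<3.
\]
The same estimate holds conditionally on $w\in U_{M}$. Call $w$ \emph{overloaded} if $X_{w}>2\log M$. A given vertex is overloaded with probability at most $3/M^{2}$, and $U_{M}$ contains an overloaded vertex with probability at most $3/M$.

If $w$ is free at time $m<M$, let $\Delta_{m}(w)$ be the set of choices of $u_{m+1}$ that would end its freedom. As $w$ has no heavy partner in $U_{m}$,
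\[
|\Delta_{m}(w)|\leq2s+sX_{w}.
\]
Call an active vertex $x$ \emph{exposed} at time $m$ if $|\Delta_{m}(w)|>2s+2s\log M$ for $w=x$ or for its anchor $w$. This depends only on the first $m$ entries. It implies that $x$ or a vertex of $U_{M}$ is overloaded. So the expected number of pairs $(x,y)$ for which $x$ is ever exposed is $O(n^{2}/M)=O(sn)$.

Suppose $x$ is active and not exposed at time $m<M$. It becomes inactive at the next step only if $u_{m+1}$ equals $x$, or ends the freedom of $x$ or of its present anchor. (A newly acquired anchor is free at that step, because it is a pivot.) Given the first $m$ entries, this has probability $O(s\log M/n)$. By Lemma \ref{count}, the expected number of errors is at most
\[
O(sn)+\mathbb{E}Z_{M}+O\Big(\frac{s\log M}{n}\Big)\sum_{m<M}\mathbb{E}Z_{m}=O(sn\log^{3}M).
\]
Some ordering does at least this well.
\end{proof}

\begin{corollary}
\label{total}If some assignment violates only $k$ equations, then $d(G)=O(nk^{1/3}\log^{3}(2n))$.
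\end{corollary}

\begin{proof}
We may assume $k\geq1$. Put $s=k^{1/3}$. At most $3s$ vertices occur in more than $s^{2}$ violated equations. Isolate them, at a cost of at most $3sn$. Apply Theorem \ref{main} to the subgraph induced by the others, or delete all of its edges if it has fewer than $s$ vertices.
\end{proof}

\section{Probe graphs and graphic matroids}

\begin{proof}[Proof of Theorem \ref{probe}]
The equations in (i) do not depend on adjacencies inside $S$, so (ii) implies (i). For the converse, put $A=V(G)-S$. We may assume that $A$ and $S$ are nonempty. We are given a function $\beta$ that is a Naji solution on $A+x$ for every $x\in S$.

Sweep all of $A$, and then apply $\Phi_{\{a\}}$ once more for each $a\in A$. By locality this can be done consistently on all the sets $A+x$. The extra operations change no value within a component of $G[A+x]$, by Proposition \ref{sweep} and the remark following it. So each component $Q$ of $G[A]$ has a diagram $D_{Q}$, and if $x\in S$ has a neighbor in $Q$ then its ends have the types of gaps of $D_{Q}$. By Lemma \ref{single}, every $\{a\}\subseteq A$ is now clean in the whole of each $G[A+x]$.

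An \emph{object} is a component of $G[A]$ or an end of a vertex of $S$. By Lemma \ref{basic}, each object $O\neq Q$ has a well-defined type on a component $Q$. Choose a map from $GF(2)^{Q}$ to the gaps of $D_{Q}$ that takes the type of each gap to that gap. Let $g_{Q}(O)$ be the image of the type of $O$. For distinct components $Q,R$ and a third object $O$,
\begin{equation}
g_{Q}(O)=g_{Q}(R)\quad\text{or}\quad g_{R}(O)=g_{R}(Q).\label{nest}
\end{equation}
Otherwise some $a\in Q$ and $b\in R$ would be the frame of a defect.

Fix an end $f$ of a vertex of $S$, and write $O\prec Q$ if $g_{Q}(O)\neq g_{Q}(f)$. We draw three conclusions from (\ref{nest}). First, $Q\prec R$ and $R\prec Q$ cannot both hold. Second, if $O\prec R\prec Q$ then $g_{R}(O)\neq g_{R}(Q)$, so $g_{Q}(O)=g_{Q}(R)$ and $O\prec Q$. Third, any two components above the same object are comparable. Thus $\prec$ is the descendant relation of a rooted forest.

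Cut each $D_{Q}$ open at the gap $g_{Q}(f)$ to get a word, and regard each end of a vertex of $S$ as a one-letter word. Recursively insert the word of each child $O$ of $Q$ into the gap $g_{Q}(O)$, and concatenate the words of the roots. In the resulting diagram every object $O$ lies in the gap $g_{Q}(O)$ of every other component $Q$.

Different components do not cross. If $x\in S$ has no neighbor in $Q$, its ends lie in one gap of $D_{Q}$. Otherwise they lie in the gaps of their own types. In both cases $x$ crosses exactly its neighbors in $Q$.
\end{proof}

A graph with a specified independent set $S$ that satisfies (ii) is a \emph{partitioned probe circle graph}; see \cite{MN} for the corresponding notion for interval graphs.

\begin{corollary}
Partitioned probe circle graphs can be recognized in polynomial time. Also, if a function $\beta$ violates only $k$ Naji equations, of any types, then $d(G)\leq k(2k-1)$.
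\end{corollary}

\begin{proof}
The first assertion follows by Gaussian elimination. For the second, form $S$ by taking two vertices from each violated equation.
\end{proof}

To recover the theorem of \cite{GG}, let $G$ be the fundamental graph of a binary matroid with respect to a basis $A$, and let $S$ be the other vertex class. Disjoint chords indexed by $A$ divide the disk into regions that form a tree with edge set $A$. The sets crossed by a further chord are exactly the paths of this tree. So (ii) says that the matroid is graphic.

On the other hand, eliminating the unknowns that involve a vertex $x\in S$ from (i) leaves two conditions. For $b,c\in N(x)$ and $a\in A-N(x)$ we need $\beta(a,b)=\beta(a,c)$. For any three vertices of $N(x)$, the six values of $\beta$ among them must sum to $1$. These are the equations of Geelen and Gerards.

\section{Permutation graphs}

A \emph{permutation graph} is a graph whose edges are the pairs on which two linear orders disagree. Suppose $\beta(v,w)+\beta(w,v)=1$ for all $v\neq w$. A triple that spans one or two edges has a unique vertex $v$ adjacent to both or neither of the others, $w$ and $x$. In this section we call the triple \emph{bad} if $\beta(v,w)\neq\beta(v,x)$. Traldi \cite[Section 10]{T} proved that $G$ is a permutation graph if and only if some such $\beta$ has no bad triple.

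Here we need neither a logarithm nor a bound at each vertex. The result is analogous to the bound of Fox and Sudakov \cite{FS} for tournaments with few cyclic triangles.

\begin{theorem}
\label{perm}If $\beta$ has $k$ bad triples, then $O(\sqrt{nk})$ changes of adjacency make $G$ a permutation graph.
\end{theorem}

The examples of Section 4 have at most $s^{2}n$ bad triples in this sense. Since permutation graphs are circle graphs, the bound has the right order for $36n\leq k\leq n^{3}$.

\medskip

\begin{proof}
Let $T$ be the tournament with $v\rightarrow w$ when $\beta(v,w)=1$. Obtain $T^{\prime}$ from $T$ by reversing the arcs on the edges of $G$. A triple is bad exactly when it is cyclic in one of $T,T^{\prime}$ but not in the other.

To \emph{sort} a tournament at $p$, reverse every arc from an out-neighbor of $p$ to an in-neighbor of $p$. These are the arcs that form a cyclic triangle with $p$. The cyclic triangles afterward are the old ones in which no arc was reversed. Hence, on a set that contains $p$ and no bad triple, sorting both tournaments reverses the same pairs and creates no bad triple.

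After a tournament has been sorted at several vertices, those vertices are linearly ordered, and the others fall into the gaps before, between and after them. All arcs not inside a gap respect this order, and are never reversed again.

Put $M=n$ if $k\leq n$, and $M=\lceil\sqrt{n^{3}/k}\,\rceil$ otherwise. Take a random ordering as before. Call $x$ \emph{live} at time $m$ if $x\notin U_{m}$ and no bad triple inside $U_{m}+x$ contains $x$. For $i=1,\ldots,M$, sort both tournaments at $u_{i}$ if $u_{i}$ is live at time $i-1$. Finally order each gap arbitrarily. The two resulting linear orders define a permutation graph.

The expected number of pairs $xy$ that form a bad triple with a vertex of $U_{M}$ is at most $3kM/n=O(\sqrt{nk})$. Consider any other pair, and let $m\leq M$ be the last time at which both vertices are live. At that time the tournaments disagree on $xy$ exactly when $x\sim y$. If $m<M$ and $u_{m+1}\in\{x,y\}$, the two arcs are then fixed for good. So an error requires that $x$ and $y$ share a gap at time $m$, in one of the tournaments. It also requires that $m=M$, or that one of them \emph{dies} at time $m+1$ by forming a bad triple with two vertices of $U_{m+1}$.

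Fix $x$ and one of the tournaments. Let $R_{m}$ be the number of live vertices in the gap of $x$ at time $m$, or $0$ if $x$ is not live. This sequence is nonincreasing. In a tournament of order $r$, at least $r/2$ vertices have both in-degree and out-degree at least $r/8-1$. So, given the first $m$ entries, $R_{m+1}\leq7R_{m}/8$ with probability at least $R_{m}/(2n)$.

Put $a_{m}=\mathbb{E}R_{m}^{4}$. By Jensen's inequality, $a_{m+1}\leq a_{m}-\gamma a_{m}^{5/4}/n$ for an absolute constant $\gamma>0$. Thus $a_{m}^{-1/4}$ increases by at least $\gamma/(4n)$ at each step, and $a_{m}=O((n/m)^{4})$.

The errors with $m=M$ therefore number $O(n^{2}/M)$ in expectation, and there are none if $M=n$. Either way this is $O(\sqrt{nk})$.

Let $x$ lie in $k_{x}$ bad triples. It cannot die before time $2$, and it dies by time $2^{j+1}$ with probability at most $4^{j+1}k_{x}/n^{2}$. Grouping the times $2^{j}\leq m<2^{j+1}$ and using H\"older's inequality, we find that the expected number of errors due to its death is at most a constant times
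\[
\sum_{j\geq0}\frac{n}{2^{j}}\min\Big(1,\frac{4^{j+1}k_{x}}{n^{2}}\Big)^{3/4}=O(\sqrt{k_{x}}).
\]
Finally, $\sum_{x}\sqrt{k_{x}}\leq\sqrt{3nk}$.
\end{proof}

\section{Conclusion}

Theorem \ref{main} determines the optimal exponent when the violations are bounded at each vertex, but we have not removed its logarithm. When only the total number of violations is bounded, Corollary \ref{total} does not match the examples of Section 4. Theorem \ref{perm} suggests a statement that would close both gaps.

\begin{problem}
If an assignment for an $n$-vertex graph violates $k$ Naji equations, must $d(G)=O(\sqrt{nk})$?
\end{problem}

Circle graphs and graphic matroids both have finite lists of obstructions, due to Bouchet \cite{B} and Tutte \cite{Tu}. Theorem \ref{probe} places the two classes in one family.

\begin{problem}
Find an obstruction theorem for partitioned probe circle graphs that implies the theorems of both Bouchet and Tutte.
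\end{problem}

\end{document}
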